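\documentclass[final]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\BX{\boldsymbol{X}}
\def\BW{\boldsymbol{W}}
\def\HX{\widehat{\BX}}
\def\HW{\widehat{\BW}}
\def\CO{\mathcal O}
\def\CF{\mathcal F}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\DD{\mathbb D}
\def\PSH{\mathcal{PSH}}
\def\conv{\operatorname{conv}}
\def\Re{\operatorname{Re}}
\def\ttimes{\times\dots\times}
\def\too{\longrightarrow}
\def\eps{\varepsilon}
\def\Delta{\varDelta}
\let\phi=\varphi

\begin{document}
\title{A convex hull cross theorem for separately holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32D15, 32D10, 32U15}
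\keywords{separately holomorphic mapping, cross theorem, relative extremal function}

\begin{abstract}
We prove a cross theorem for crosses with an arbitrary pattern of branches in a product of
arbitrary complex manifolds. The set of extension is given by the convex hull of the pattern,
and in the Stein case it is the envelope of holomorphy. We also treat complex spaces and
pluripolar singularities.
\end{abstract}

\maketitle

\section{Introduction. Main results}
Our setting is the following; see \cite{JarPfl2011} for background.

Let $D_1,\dots,D_N$ be connected \textit{complex manifolds}. All manifolds and complex spaces
have countable topology, and complex spaces are reduced and irreducible. ``Pluripolar'' means
locally pluripolar, and ``q.e.'' (quasi-every, quasi-everywhere) means outside a pluripolar set.
For a subset $B$ of a manifold $G$ let
$$
h_{B,G}:=\sup\{u\in\PSH(G): u\leq1,\ u|_B\leq0\},
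$$
and let $h^\ast_{B,G}$ be its upper semicontinuous regularization. A set $B\neq\varnothing$ is
\textit{locally pluriregular} if $h^\ast_{B\cap U,U}=0$ on $B\cap U$ for all open $U\subset G$.
Fix locally pluriregular sets $A_j\subset D_j$ and put
\begin{gather*}
A:=A_1\ttimes A_N,\quad D:=D_1\ttimes D_N,\\
h_j:=h^\ast_{A_j,D_j},\quad h(z):=(h_1(z_1),\dots,h_N(z_N))\in[0,1)^N.
\end{gather*}
For $t\in[0,1]^N$ we define the \textit{box} $\Delta(t):=\Delta_1(t_1)\ttimes\Delta_N(t_N)$, where
$$
\Delta_j(0):=A_j,\qquad \Delta_j(s):=\{z_j\in D_j: h_j(z_j)<s\},\quad 0<s\leq1.
$$
Thus $\Delta_j(1)=D_j$. Let $I(t):=\{j:t_j>0\}$ and $J(t):=\{j:t_j=0\}$. The symbols $A_I$, $D_I$,
$\Delta_I(t)$ denote the partial products over $j\in I$, and we reorder factors when convenient.
The inequalities $x\leq y$ and $x<y$ in $\RR^N$ are meant in every coordinate.

A set $T\subset[0,1]^N$ determines the \textit{$T$--cross} and its \textit{hull}
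$$
\BX_T:=\bigcup_{t\in T}\Delta(t),\qquad \HX_T:=\BX_{\conv T},
$$
where $\conv T$ is the convex hull of $T$. We call $T$ \textit{full} if for each $j$ there is a
$t\in T$ with $t_j>0$. In that case the hull is open, and (Remark \ref{RemBasic})
\begin{equation}\label{EqHull}
\begin{aligned}
\HX_T&=\{z\in D: h(z)<t\text{ for some }t\in\conv T\}\\
&=\Big\{z\in D:\sum_{j=1}^Nc_jh_j(z_j)<\sup_{t\in T}\sum_{j=1}^Nc_jt_j
\text{ for all }c\geq0,\ c\neq0\Big\}.
\end{aligned}
\end{equation}

Let $Z$ be a complex space with the \textit{Hartogs extension property}, i.e.~holomorphic
mappings from a Hartogs figure in the bidisc into $Z$ extend to the bidisc. An example is $Z=\CC$.
We call $F:\Delta(t)\too Z$ \textit{holomorphic on the box $\Delta(t)$} if $F(\cdot,a)$ is
holomorphic on the open set $\Delta_{I(t)}(t)$ for each $a\in A_{J(t)}$. A mapping
$f:\BX_T\too Z$ is \textit{separately holomorphic}, $f\in\CO_s(\BX_T,Z)$, if it is holomorphic on
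$\Delta(t)$ for all $t\in T$. If $T$ is not full, then $f$ may depend arbitrarily on one of the
variables, so fullness is needed for any extension theorem.

The model for all results of this kind is the \textit{two-fold cross theorem}. It goes back to
\cite{Sic1969}, \cite{Zah1976}, \cite{AleZer2001}, among others. The version below is due to
Nguy\^en.

\begin{Theorem}[\cite{Ngu2005}]\label{ThmClassical}
Let $G_1,G_2$ be connected complex manifolds and let $B_i\subset G_i$ be locally pluriregular.
Every separately holomorphic mapping of $\BW:=(B_1\times G_2)\cup(G_1\times B_2)$ into $Z$ extends
holomorphically to
$$
\HW:=\{(z,w)\in G_1\times G_2: h^\ast_{B_1,G_1}(z)+h^\ast_{B_2,G_2}(w)<1\}.
$$
\end{Theorem}

Jarnicki and Pflug \cite{JarPfl2010} considered
$T=\{\alpha\in\{0,1\}^N:\alpha_1+\dots+\alpha_N=k\}$, which gives the \textit{$(N,k)$--cross}
$\BX_{N,k}$ with hull $\HX_{N,k}=\{\sum_jh_j(z_j)<k\}$. They proved the extension theorem for
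functions on Riemann domains. Lewandowski carried it over to Stein manifolds and Stein spaces
\cite{Lew2012b}, \cite{Lew2014}; arbitrary manifolds and spaces are named as a further goal in
\cite{Lew2012b}. Singularities on $(N,k)$--crosses were studied in \cite{Lew2012a} and
\cite{Zaj2012}.

General sets $T\subset\{0,1\}^N$ give the \textit{$\mathcal A$--crosses} of \cite{Lew2012c}. It is
shown there that, for Riemann domains of holomorphy, the envelope of holomorphy of such a cross is
the hull of a recursively constructed two-fold cross. That paper raises the problem of describing
the envelope in terms of $h_1,\dots,h_N$, and discusses $N\leq4$ case by case.

Our main result solves this problem for every $T$ and every $N$. It needs no Steinness, and it
allows mappings as well as intermediate levels $0<t_j<1$.

\begin{Theorem}\label{ThmMain}
Let $T\subset[0,1]^N$ be full.
\begin{enumerate}[\upshape(a)]
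\item Every $f\in\CO_s(\BX_T,Z)$ has a unique extension $\widehat f\in\CO(\HX_T,Z)$.
\item If $Z=\CC$, then $\widehat f(\HX_T)=f(\BX_T)$. If, moreover, $t^1,\dots,t^m\in T$ and $f$
is bounded on each $\Delta(t^i)$, then for all $\lambda_i>0$ with $\sum_i\lambda_i=1$ we have
$$
\sup_{\Delta(\lambda_1t^1+\dots+\lambda_mt^m)}|\widehat f|\leq
\prod_{i=1}^m\Big(\sup_{\Delta(t^i)}|f|\Big)^{\lambda_i}.
$$
\item If $D_1,\dots,D_N$ are Stein, then $\HX_T$ is Stein. Hence it is the envelope of holomorphy
of $\BX_T$.
\end{enumerate}
\end{Theorem}

This is an analogue of Bochner's tube theorem, with $h$ in place of the real part. For Reinhardt
domains, the link between the classical cross theorem and convexity appears in \cite{JarPfl2008}.
Part (a) of the next statement contains the main theorem of \cite{JarPfl2010}.

\begin{Corollary}\label{CorSpaces}
Let $T\subset\{0,1\}^N$ be full and let $Z=\CC$.
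\begin{enumerate}[\upshape(a)]
\item Let the $D_j$ be Riemann domains with envelopes of holomorphy
$\phi_j:D_j\too\widetilde D_j$. Then each $f\in\CO_s(\BX_T,\CC)$ equals
$\widehat f\circ(\phi_1\ttimes\phi_N)$ for a unique holomorphic function $\widehat f$ on the hull of
the $T$--cross of the pairs $(\phi_j(A_j),\widetilde D_j)$, and $\sup|\widehat f|=\sup|f|$.
\item Theorem \ref{ThmMain}(a) remains true if the $D_j$ are complex spaces, the sets
$A_j\subset\operatorname{Reg}D_j$ are locally pluriregular, and
$$
h_j(z):=\limsup_{\operatorname{Reg}D_j\ni w\to z}h^\ast_{A_j,\operatorname{Reg}D_j}(w),
\quad z\in D_j.
$$
\end{enumerate}
\end{Corollary}

The same hull appears when singularities and exceptional slices are allowed. For $M\subset D$,
$\alpha\in\{0,1\}^N$, and $a\in A_{J(\alpha)}$ put
$M_{\alpha,a}:=\{z\in D_{I(\alpha)}:(z,a)\in M\}$. If $J(\alpha)=\varnothing$, there is only one
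such fiber, and it is never regarded as exceptional. A subset of a manifold is \textit{thin} if
near every point of the manifold it lies in a nowhere dense analytic set.

\begin{Theorem}\label{ThmSing}
Let the $D_j$ be Riemann domains of holomorphy, let $T\subset\{0,1\}^N$ be full, and let
$M\subset\BX_T$ be pluripolar. Suppose that $M_{\alpha,a}$ is closed in $D_{I(\alpha)}$ for all
$\alpha\in T$ and q.e.~$a\in A_{J(\alpha)}$. Then there is a relatively closed pluripolar set
$\widehat M\subset\HX_T$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\widehat M_{\alpha,a}\subset M_{\alpha,a}$ for all $\alpha\in T$ and
q.e.~$a\in A_{J(\alpha)}$.
\item Let $f:\BX_T\setminus M\too\CC$ be such that
$f(\cdot,a)\in\CO(D_{I(\alpha)}\setminus M_{\alpha,a})$ for all $\alpha\in T$ and q.e.~$a$. Then
there is a unique $\widehat f\in\CO(\HX_T\setminus\widehat M)$ such that
$\widehat f(\cdot,a)=f(\cdot,a)$ on $D_{I(\alpha)}\setminus M_{\alpha,a}$ for all $\alpha\in T$ and
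q.e.~$a$.
\item If $M_{\alpha,a}$ is thin (resp.~empty) for all $\alpha\in T$ and q.e.~$a$, then
$\widehat M$ is analytic (resp.~empty).
\end{enumerate}
\end{Theorem}

The closest earlier result is the Main Theorem of Zaj\c{e}cka \cite{Zaj2012}, which concerns
$(N,k)$--crosses. There $M$ is relatively closed, and $f$ is continuous in the frozen variables
whenever exceptional slices occur; under these hypotheses she also gets $\widehat f=f$ at every
point of the center of the cross outside $M$. We use neither hypothesis. For $\mathcal A$--crosses,
analytic singularities were treated in \cite{Lew2012c}.

Theorem \ref{ThmMain} will be derived in \S\,\ref{SecMain} from Theorem \ref{ThmClassical} and two
lemmas. The first one is a three circles theorem for boxes.

\begin{Lemma}\label{LemConvex}
Let $T\subset[0,1]^N$ be full and let $u\in\PSH(\HX_T)$ be bounded. Then
$m(t):=\sup_{\Delta(t)}u$ is a convex function of $t\in\conv T$.
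\end{Lemma}

\begin{Lemma}\label{LemFormula}
Let $T\subset[0,1]^N$ be full and let $\varnothing\neq R\subset[0,1]^N$. Suppose that for each
$r\in R$ there is a $t\in\conv T$ with $r\leq t$. Then $h^\ast_{\BX_R,\HX_T}=\Theta\circ h$, where
$$
\Theta(x):=\inf\{\theta\in(0,1]: x<(1-\theta)r+\theta t
\text{ for some }r\in\conv R,\ t\in\conv T\}.
$$
In particular, for $r,s\in[0,1]^N$ with $r<s$ and for $2\leq k\leq N$,
\begin{align}
h^\ast_{\Delta(r),\Delta(s)}(z)&=\max\Big\{0,\max_{1\leq j\leq N}
\frac{h_j(z_j)-r_j}{s_j-r_j}\Big\},\label{EqBox}\\
h^\ast_{\HX_{N,k-1},\HX_{N,k}}(z)&=\max\Big\{0,\sum_{j=1}^Nh_j(z_j)-k+1\Big\}.\label{EqNk}
\end{align}
\end{Lemma}

For Riemann domains of holomorphy, formula \eqref{EqBox} with $N=1$ and formula \eqref{EqNk} are
Lemmas 1.3 and 1.4 of \cite{JarPfl2010}. Jarnicki and Pflug left open whether they hold on all
Riemann domains, and Lemma \ref{LemFormula} shows that they do. (Their Lemma 1.3 concerns a
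non-pluripolar subset of a relatively compact domain. Such a set can be made locally pluriregular by
deleting a pluripolar part, which does not change $h^\ast$.) For $r=(0,\dots,0)$ and
$s=(1,\dots,1)$, formula \eqref{EqBox} is the product property, cf.~\cite{EdiPol1997}.

Two ideas in the proofs are borrowed. Poletsky discs were used for the product property in
\cite{EdiPol1997} and for cross theorems in \cite{Ngu2005}. The use of \eqref{EqBox} for boxes
inscribed in a hull comes from \cite{JarPfl2010}.

\section{Basic properties of $T$--crosses}
We use the following standard facts freely (see \cite{BedTay1982}, \cite{Kli1991},
\cite{JarPfl2011}).
\begin{itemize}
\item Countable unions of pluripolar sets are pluripolar. Quasi-every fiber of a pluripolar
(resp.~thin) subset of a product is pluripolar (resp.~thin). A closed pluripolar set does not
disconnect a connected manifold.
\item A non-pluripolar set becomes locally pluriregular after a suitable pluripolar subset is
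deleted.
\item Locally pluriregular sets are not pluripolar. Their products and their non-empty relatively
open subsets are locally pluriregular.
\item If $B\subset G$ is locally pluriregular and $P$ is pluripolar, then $B\setminus P$ is locally
pluriregular and $h^\ast_{B\setminus P,G}=h^\ast_{B,G}=h_{B,G}$. If $G$ is connected, this function
is $<1$.
\end{itemize}
Theorem \ref{ThmClassical} will also be applied to disconnected $G_i$ all of whose components meet
$B_i$. One then treats each pair of components separately.

\begin{Remark}\label{RemBasic}
\begin{enumerate}[(a)]
\item\label{Ra} For $0<s\leq1$ we have $h^\ast_{A_j,\Delta_j(s)}=h_j/s$ on $\Delta_j(s)$. Since
this function is $<1$, every component of $\Delta_j(s)$ meets $A_j$.

We recall the argument from \cite{JarPfl2010}. The inequality $\geq$ is clear. Let
$u\in\PSH(\Delta_j(s))$, $u\leq1$, $u|_{A_j}\leq0$. Since $h_j\geq s$ outside $\Delta_j(s)$, the
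function equal to $\max\{su,h_j\}$ on $\Delta_j(s)$ and to $h_j$ elsewhere is plurisubharmonic. It
is $\leq1$ and vanishes on $A_j$, so $su\leq h_j$.

\item\label{Rb} $\Delta(p)\cap\Delta(q)=\Delta(p\wedge q)$, where $p\wedge q$ is the
coordinatewise minimum. If $F_p$ and $F_q$ are holomorphic on the boxes $\Delta(p)$ and $\Delta(q)$
and agree on $A$, then they agree on $\Delta(p\wedge q)$.

Indeed, let $I:=I(p\wedge q)$. By (\ref{Ra}), each component of $\Delta_I(p\wedge q)$ meets $A_I$
in a non-pluripolar set, so the identity principle applies on every slice.

\item\label{Rc} If $T$ is full, then \eqref{EqHull} holds.

Indeed, there is an $e\in\conv T$ with $e>0$. If $z\in\Delta(t)$ and $t\in\conv T$, then
$h(z)<(1-\delta)t+\delta e$ for small $\delta>0$. Conversely, $h(z)<t$ implies $z\in\Delta(t)$.
Thus $\HX_T=h^{-1}(\omega_T)$, where
$$
\omega_T:=\{x\in\RR^N: x<t\text{ for some }t\in\conv T\}
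$$
is open and convex. Put $s_T(c):=\sup_{t\in T}\langle c,t\rangle$. If $x\in\omega_T$, then
$\langle c,x\rangle<s_T(c)$ for all $c\geq0$, $c\neq0$. If $x\notin\omega_T$, then there is a
$c\neq0$ with $\langle c,\cdot\rangle<\langle c,x\rangle$ on $\omega_T$. This forces $c\geq0$ and
$s_T(c)\leq\langle c,x\rangle$.

\item\label{Rd} If $T$ is full, then $\HX_T$ is a union of open boxes, so each of its components
meets $A$. If in addition $T\subset\{0,1\}^N$, then $\HX_T$ is connected, because it contains the
connected set $\BX_{N,1}\supset A$.

\item\label{Re} If $T$ is full and the $D_j$ are Stein, then $\HX_T$ is Stein.

Indeed, $s_T$ is continuous and positive on the simplex $\{c\geq0:\sum_jc_j=1\}$. Let $\mu(x)$ be
the maximum of $\langle c,x\rangle/s_T(c)$ over this simplex. The function $\mu$ is convex and
nondecreasing in each variable, so $\mu\circ h\in\PSH(D)$. Hence $\HX_T=\{\mu\circ h<1\}$ is
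locally pseudoconvex in a Stein manifold, and therefore Stein \cite{DocGra1960}.
\end{enumerate}
\end{Remark}

\begin{Example}
(a) Let $T$ consist of the indicator vectors of the bases of a loopless matroid on
$\{1,\dots,N\}$ with rank function $\rho$. By the description of the matroid polytope in
\cite{Edm1970},
$$
\HX_T=\Big\{z\in D:\sum_{j\in S}h_j(z_j)<\rho(S)\text{ for all }S\neq\varnothing\Big\}.
$$
The $(N,k)$--crosses correspond to uniform matroids.

(b) Let $T=\{(0,1,1,1),(1,1,0,0),(1,0,1,0),(1,0,0,1)\}$. Then $\HX_T$ is given by
$$
2h_1+h_2+h_3+h_4<3,\qquad h_1+h_i+h_j<2\quad(2\leq i<j\leq4).
$$
Indeed, the corresponding weak inequalities hold on $T$. Conversely, if $x\in[0,1]^4$ satisfies
them, then $\sum_{j\geq2}\max\{0,x_1+x_j-1\}\leq x_1$. So $x$ is majorized by a convex combination
of the points of $T$ in which the first point has weight $1-x_1$.

Example 1.1 in the arXiv version of \cite{Lew2012c} lists only the first inequality for this cross.
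The others cannot be omitted. For $D_j=\{|z|<8\}$ and $A_j=\{|z|\leq1\}$, the function
$1/(64-z_1z_2z_3)$ is separately holomorphic on $\BX_T$. It has a pole at $(4,4,4,0)$, where
$2h_1+h_2+h_3+h_4=8/3$.
\end{Example}

\section{Proof of Lemma \ref{LemConvex}}
Let $\DD$ be the unit disc and $\sigma$ the normalized arc length on $\partial\DD$. We use the
theorem of Poletsky and Rosay \cite{Pol1991}, \cite{Ros2003}: \textit{if $\psi$ is a bounded upper
semicontinuous function on a complex manifold $G$, then
$$
z\longmapsto\inf\Big\{\int_{\partial\DD}\psi\circ\phi\,d\sigma:
\phi\in\CO(\overline\DD,G),\ \phi(0)=z\Big\}
$$
is a plurisubharmonic minorant of $\psi$.}

We may assume that $0\leq u\leq1$. The function $m$ is also defined on the open convex set
$\omega:=\{x\in\omega_T:x>0\}\subset(0,1)^N$. In Steps 1 and 2 we show that it is convex there.
Fix $p,q\in\omega$ and $0<\theta<1$, put $r:=(1-\theta)p+\theta q$, and fix $z\in\Delta(r)$. Choose
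$\eps>0$ smaller than all $p_j,q_j$ and so small that
$$
h_j(z_j)<\tau_j:=\frac{r_j-\eps}{1-\eps},\quad j=1,\dots,N.
$$
Note that $0<\tau_j<1$. Let $S:=\{\zeta\in\CC:\eps<\Re\zeta<1\}$.

\medskip

Step 1. For each $j$ there are a disc $\phi_j\in\CO(\overline\DD,D_j)$ and a proper holomorphic
mapping $g_j:\DD\too S$ such that
\begin{equation}\label{EqDisc}
\phi_j(0)=z_j,\qquad g_j(0)=r_j,\qquad h_j\circ\phi_j<\Re g_j\ \text{ on }\DD.
\end{equation}

Let $\psi$ be the characteristic function of the closed set $D_j\setminus\Delta_j(\eps)$. Every
plurisubharmonic minorant of $\psi$ is $\leq h_j$. Hence there is a disc $\phi_j$ with
$\phi_j(0)=z_j$ such that the relatively open set $\partial\DD\cap\phi_j^{-1}(\Delta_j(\eps))$ has
measure $>1-\tau_j$. In this set choose a finite union $E$ of disjoint nondegenerate closed arcs
with $\sigma(E)=1-\tau_j$. Let $\chi:=\eps$ on $E$, $\chi:=1$ on $\partial\DD\setminus E$, and
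$$
g_j(\lambda):=\int_{\partial\DD}\frac{\zeta+\lambda}{\zeta-\lambda}\,\chi(\zeta)\,d\sigma(\zeta),
\quad\lambda\in\DD.
$$
Then $\Re g_j$ is the Poisson integral of $\chi$, so $g_j(\DD)\subset S$. Moreover,
$g_j(0)=\eps(1-\tau_j)+\tau_j=r_j$. The subharmonic function $h_j\circ\phi_j$ is $<\chi$ at every
point of $\partial\DD$, which gives \eqref{EqDisc}.

If $\lambda$ tends to a point of $\partial\DD$ at which $\chi$ is continuous, then
$\Re g_j(\lambda)$ tends to $\eps$ or to $1$. Near each of the finitely many jumps $\zeta_0$ of
$\chi$ we have
$$
\operatorname{Im}g_j(\lambda)=\pm\frac{1-\eps}{\pi}\log|\lambda-\zeta_0|+O(1).
$$
Thus $g_j$ is proper, and in particular surjective.

\medskip

Step 2. Convexity on $\omega$.

Let $\phi:=\phi_1\ttimes\phi_N$ and $g:=g_1\ttimes g_N:\DD^N\too S^N$, and consider the tube
$\Omega:=\{\zeta\in S^N:\Re\zeta\in\omega\}$. By \eqref{EqDisc},
$$
\phi(\lambda)\in\Delta(\Re g(\lambda))\subset\HX_T,\quad\lambda\in g^{-1}(\Omega).
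$$
Since $g:g^{-1}(\Omega)\too\Omega$ is a proper holomorphic surjection, the function
$$
v(\zeta):=\max\{u(\phi(\lambda)):g(\lambda)=\zeta\},\quad\zeta\in\Omega,
$$
is plurisubharmonic (\cite{Kli1991}, Proposition 2.9.26). It satisfies
$0\leq v(\zeta)\leq m(\Re\zeta)$ and $v(r)\geq u(z)$.

The function $w\mapsto v(p+w(q-p))$ is bounded and subharmonic in a neighborhood of the strip
$0\leq\Re w\leq1$. It is $\leq m(p)$ for $\Re w=0$ and $\leq m(q)$ for $\Re w=1$. The three lines
theorem gives
$$
u(z)\leq v(r)\leq(1-\theta)m(p)+\theta m(q).
$$
As $z\in\Delta(r)$ was arbitrary, $m$ is convex on $\omega$.

\medskip

Step 3. Convexity on $\conv T$.

Fix $e\in\conv T$ with $e>0$. For $t\in\conv T$ and $0<\delta<1$ put
$t^\delta:=(1-\delta)t+\delta^2e$. Then $0<t^\delta<(1-\delta)t+\delta e$, so $t^\delta\in\omega$.
The mapping $t\mapsto t^\delta$ is affine. By Step 2 it suffices to show that
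$m(t^\delta)\to m(t)$ as $\delta\to0$.

Each point of $\Delta(t)$ lies in $\Delta(t^\delta)$ for small $\delta$. Hence
$\liminf m(t^\delta)\geq m(t)$.

Let $I:=I(t)$, $J:=J(t)$, and let $\delta$ be so small that $t^\delta_j<t_j$ for $j\in I$. Fix
$z_I\in\Delta_I(t^\delta)$. The function $u(z_I,\cdot)$ is plurisubharmonic on
$\prod_{j\in J}\Delta_j(\delta e_j)$ and is $\leq m(t)$ on $A_J$. By Remark
\ref{RemBasic}(\ref{Ra}), if $v\in\PSH(\Delta_j(\delta e_j))$, $v\leq1$, and $v\leq c$ on $A_j$
with $c\geq0$, then
$$
v\leq c+\frac{h_j}{\delta e_j}\leq c+\delta\quad\text{on }\Delta_j(\delta^2e_j).
$$
Applying this to the variables $j\in J$ one after another, we get
$m(t^\delta)\leq m(t)+N\delta$. \qed

\section{Proof of Lemma \ref{LemFormula}}
The function $\Theta:\omega_T\too[0,1]$ is nondecreasing in each variable. It is convex, because the
set of pairs $((1-\theta)r+\theta t,\theta)$ with $r\in\conv R$, $t\in\conv T$, $0<\theta\leq1$ is
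convex. Hence $\Theta$ is continuous, and $\Theta\circ h\in\PSH(\HX_T)$ by Jensen's inequality. Fix
$e\in\conv T$ with $e>0$. If $z\in\Delta(r)$ and $r\in R$, then $h(z)<(1-\theta)r+\theta e$ for all
small $\theta>0$. So $\Theta\circ h=0$ on $\BX_R$, and $\Theta\circ h\leq h_{\BX_R,\HX_T}$.

Conversely, let $u\in\PSH(\HX_T)$, $0\leq u\leq1$, $u=0$ on $\BX_R$. The assumption on $R$ gives
$\HX_{R\cup T}=\HX_T$. By Lemma \ref{LemConvex}, $m$ is convex on $\conv(R\cup T)$. It vanishes on
$R$, hence on $\conv R$. Therefore $m((1-\theta)r+\theta t)\leq\theta$ for $r\in\conv R$ and
$t\in\conv T$, which means that $u\leq\Theta\circ h$. Thus $h_{\BX_R,\HX_T}=\Theta\circ h$, and this
function is already upper semicontinuous.

Formula \eqref{EqBox} is the case $R=\{r\}$, $T=\{s\}$.

For \eqref{EqNk} put $H_c:=\{t\in[0,1]^N:\sum_jt_j=c\}$, $0<c\leq N$. A point $x\in[0,1)^N$
satisfies $x<t$ for some $t\in H_c$ if and only if $\sum_jx_j<c$. Take $R=H_{k-1}$ and $T=H_k$, so
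that $\BX_R=\HX_{N,k-1}$ and $\HX_T=\HX_{N,k}$. All vertices of the polytope
$\{t\in[0,1]^N:k-1\leq\sum_jt_j\leq k\}$ lie in $\{0,1\}^N$, hence in $R\cup T$. It follows that
$(1-\theta)R+\theta T=H_{k-1+\theta}$, and \eqref{EqNk} follows. \qed

\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}
Part (c) is Remark \ref{RemBasic}(\ref{Re}), and uniqueness in (a) follows from Remark
\ref{RemBasic}(\ref{Rd}).

Fix $f\in\CO_s(\BX_T,Z)$. Let $K$ be the set of all $t\in[0,1]^N$ such that $f|_A$ extends to a
mapping $F_t$ holomorphic on the box $\Delta(t)$. Then $T\subset K$, with $F_t=f|_{\Delta(t)}$ for
$t\in T$. By Remark \ref{RemBasic}(\ref{Rb}), any two of the mappings $F_t$ agree wherever both are
defined.

\medskip

Step 1. The set $K$ is convex.

Let $p,q\in K$, $0<\theta<1$, and $r:=(1-\theta)p+\theta q$. Split $I(r)$ into
$$
I:=\{j:p_j<q_j\},\qquad J:=\{j:p_j>q_j\},\qquad L:=\{j:p_j=q_j>0\}.
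$$
If $I$ or $J$ is empty, then $r\leq p$ or $r\leq q$, and $r\in K$ by restriction. Assume that both
are non-empty, fix $a\in A_{J(r)}$, and put
\begin{alignat*}{2}
G_1&:=\Delta_I(q)\times\Delta_L(r),&\qquad G_2&:=\Delta_J(p),\\
B_1&:=\Delta_I(p)\times\Delta_L(r),&\qquad B_2&:=\Delta_J(q).
\end{alignat*}
Each $G_i$ is open, and $B_i\subset G_i$ is locally pluriregular and meets every component of
$G_i$. The sets $B_1\times G_2$ and $G_1\times B_2$ are the slices of $\Delta(p)$ and $\Delta(q)$
over $a$. Since $J\subset I(p)$ and $I\cup L\subset I(q)$, the mappings $F_p(\cdot,a)$ and
$F_q(\cdot,a)$ together form a separately holomorphic mapping on
$\BW=(B_1\times G_2)\cup(G_1\times B_2)$. By Theorem \ref{ThmClassical} it extends to $\HW$.

Let $z\in\Delta_{I(r)}(r)$. Fixing the variables in $L$ and applying \eqref{EqBox} to the variables
in $I$, we get
$$
h^\ast_{B_1,G_1}(z_I,z_L)\leq\max\Big\{0,\max_{j\in I}\frac{h_j(z_j)-p_j}{q_j-p_j}\Big\}<\theta.
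$$
In the same way,
$$
h^\ast_{B_2,G_2}(z_J)=\max\Big\{0,\max_{j\in J}\frac{h_j(z_j)-q_j}{p_j-q_j}\Big\}<1-\theta.
$$
Hence $\Delta_{I(r)}(r)\subset\HW$. So for every $a\in A_{J(r)}$ the mapping $f(\cdot,a)$ extends
holomorphically from $A_{I(r)}$ to $\Delta_{I(r)}(r)$. This means that $r\in K$.

\medskip

Step 2. Proof of (a).

By Step 1, $\conv T\subset K$. The mappings $F_t$, $t\in\conv T$, define a mapping
$\widehat f:\HX_T\too Z$ which extends $f$. It is holomorphic, because by \eqref{EqHull} the open
boxes $\Delta(t)$ with $t\in\conv T$, $t>0$, cover $\HX_T$.

\medskip

Step 3. Proof of (b).

If $c\notin f(\BX_T)$, then $1/(f-c)$ extends to some $g\in\CO(\HX_T)$. By uniqueness
$(\widehat f-c)g\equiv1$, so $c\notin\widehat f(\HX_T)$.

For the estimate, fix at arbitrary points of $A_j$ all variables $z_j$ such that
$t^1_j=\dots=t^m_j=0$. If no variables remain, there is nothing to prove. Otherwise
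$T':=\{t^1,\dots,t^m\}$ is full in the remaining variables. The corresponding slice of
$\widehat f$ is holomorphic on $\HX_{T'}$, and it is bounded there by the first part of (b) applied
to $T'$. Now use Lemma \ref{LemConvex} for $T'$ and $u=\max\{\log|\widehat f|,-n\}$, and let
$n\to\infty$. \qed

\section{Proof of Corollary \ref{CorSpaces}}
(a) We follow the reduction in \cite{JarPfl2010}. Let $\phi:=\phi_1\ttimes\phi_N$. Holomorphic
functions on $D_j$ are constant on the fibers of $\phi_j$, and $\BX_{N,1}\subset\BX_T$. Changing
one variable at a time, we see that $f=g\circ\phi$ on $A$ for a function $g$ on $\phi(A)$. Let
$\alpha\in T$, $I=I(\alpha)$, $J=J(\alpha)$, and $a\in A_J$. The envelope of holomorphy of $D_I$ is
$\widetilde D_I$ (\cite{JarPfl2000}, Proposition 1.8.15). So $f(\cdot,a)$ extends to
$\widetilde D_I$ with the same supremum of the modulus, and the extension equals
$g(\cdot,\phi_J(a))$ on $\phi_I(A_I)$. By the identity principle it depends only on $\phi_J(a)$. By
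Remark \ref{RemBasic}(\ref{Rb}) these extensions form a separately holomorphic function on the
$T$--cross of the pairs $(\phi_j(A_j),\widetilde D_j)$, and Theorem \ref{ThmMain} applies.

\medskip

(b) Let $\pi_j:\widetilde D_j\too D_j$ be a resolution of singularities \cite{BieMil1997}. Thus
$\widetilde D_j$ is a connected manifold and $\pi_j$ is a proper surjection, biholomorphic over
$\operatorname{Reg}D_j$. We regard $A_j$ as a subset of $\widetilde D_j$ and mark the objects
attached to $(A_j,\widetilde D_j)$ with a tilde. Bounded plurisubharmonic functions extend across
nowhere dense analytic sets, so $\widetilde h_j=h_j\circ\pi_j$ over $\operatorname{Reg}D_j$. By
properness, $h_j(z)=\max_{\pi_j^{-1}(z)}\widetilde h_j<1$ for all $z\in D_j$. In particular,
\eqref{EqHull} still holds.

Let $\pi:=\pi_1\ttimes\pi_N$. By Theorem \ref{ThmMain}, $f\circ\pi$ extends to a holomorphic
function $F$ on the hull of $\widetilde{\BX}_T$, which contains $\pi^{-1}(\HX_T)$. Fix
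$t\in\conv T$ with $t>0$ and open sets $U_j\subset\subset\Delta_j(t_j)$. Put
$\widetilde U_j:=\pi_j^{-1}(U_j)\subset\subset\widetilde\Delta_j(t_j)$. It suffices to show that on
$\prod_j\widetilde U_j$ the function $F$ is the pull-back of a holomorphic function on $\prod_jU_j$.

Let $H_j$ be the Hilbert space of holomorphic functions on $\widetilde U_j$ that are square
integrable with respect to a fixed smooth volume form on $\widetilde D_j$. Let
$H_j^0:=H_j\cap\pi_j^\ast\CO(U_j)$. On a reduced complex space, locally uniform limits of holomorphic
functions are holomorphic (\cite{GunRos1965}, Chapter V). Since $\pi_j$ is proper, it follows that
$H_j^0$ is closed in $H_j$.

If $g\in H_j$ is orthogonal to $H_j^0$, then $w\mapsto\langle F(\cdot,w),g\rangle$ is holomorphic
on $\prod_{i\neq j}\widetilde\Delta_i(t_i)$. It vanishes on $\prod_{i\neq j}A_i$, hence
identically. The bounded holomorphic function $F|_{\prod_j\widetilde U_j}$ belongs to the Hilbert
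tensor product $H_1\otimes\dots\otimes H_N$, and we have just shown that it lies in
$H_1^0\otimes\dots\otimes H_N^0$. So it is a locally uniform limit of pull-backs of holomorphic
functions on $\prod_jU_j$, and hence is such a pull-back itself. Uniqueness follows from Theorem
\ref{ThmMain} for the manifolds $\operatorname{Reg}D_j$ and continuity. \qed

\section{Proof of Theorem \ref{ThmSing}}
We need the two-fold cross theorem with singularities in the following form. It is the case $N=2$,
without exceptional sets, of Theorem 1.1 in \cite{JarPfl2007}; see also \cite{Zaj2012}, \S\,2.

\begin{Theorem}[\cite{JarPfl2007}]\label{ThmJP}
In the notation of Theorem \ref{ThmClassical}, let $G_1,G_2$ be Riemann domains of holomorphy. Let
$S\subset B_1\times B_2$ have pluripolar fibers in both directions, and let $\mathcal G$ be a family
of functions on $E:=(B_1\times B_2)\setminus S$. Assume that:
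\begin{enumerate}[\upshape(i)]
\item every point of $E$ has a neighborhood $U$ such that each $F\in\mathcal G$ agrees on $E\cap U$
with a function holomorphic on $U$;
\item for every $b\in B_2$ there is a closed pluripolar set $P_b\subset G_1$ such that
$P_b\times\{b\}$ misses $E$ and each $F(\cdot,b)$ extends holomorphically to $G_1\setminus P_b$;
the same holds with the two variables interchanged.
\end{enumerate}
Then there is a relatively closed pluripolar set $\widehat S\subset\HW$, disjoint from $E$, such
that each $F\in\mathcal G$ extends holomorphically to $\HW\setminus\widehat S$. If all the
pluripolar sets in {\upshape(ii)} are thin (resp.~empty), then $\widehat S$ is analytic
(resp.~empty).
\end{Theorem}

If $(1,\dots,1)\in T$, then $M$ is closed in $\HX_T=D$, and we take for $\widehat M$ the smallest
closed subset of $M$ off which all functions from $\CO(D\setminus M)$ extend. It is analytic if $M$
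is thin (\cite{JarPfl2000}, \S\,3.4). The assertions for $\alpha=0$ follow from those for the other
elements of $T$. So we assume that $I(\alpha)$ and $J(\alpha)$ are non-empty for all $\alpha\in T$.

Call a relatively closed set \textit{small} if it is pluripolar; in the two cases of (c), let this
word mean thin or empty, respectively. Quasi-every fiber $M_{\alpha,a}$ is small. In Steps 1--4 we
fix a \textit{countable} family $\CF$ of functions as in (b). Exceptional sets can then be chosen
for all $f\in\CF$ at once.

\medskip

Step 1. There is a product $V$ of polydiscs, meeting $A$, such that each $f\in\CF$ agrees q.e.~on
$A\cap V$ with a bounded holomorphic function on $V$.

We use only that $M$ is pluripolar and that, $T$ being full, the following holds:
\begin{itemize}
\item[(H)] for each $j$ and q.e.~$a\in\prod_{i\neq j}A_i$, the fiber of $M$ over $a$ is closed in
$D_j$ and every $f\in\CF$ is holomorphic in $z_j$ off this fiber.
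\end{itemize}
We argue by induction on $N$. For $N=1$ take a small polydisc around a point of $A\setminus M$.

Let $N\geq2$ and $A':=A_1\ttimes A_{N-1}$. For q.e.~$b\in A_N$, the fiber of $M$ over $b$ is
pluripolar, and together with the functions $f(\cdot,b)$ it satisfies (H). So there are a product
of polydiscs $U(b)$ meeting $A'$ and, for each $f$, a bounded $F_b\in\CO(U(b))$ with
$F_b=f(\cdot,b)$ q.e.~on $A'\cap U(b)$. We may take $U(b)$ from a fixed countable base. Then
$U(b)$ equals one and the same $U$ for all $b$ in some locally pluriregular set $B\subset A_N$.

Let $C$ be the set of $a\in A'\cap U$ such that the fiber $M_a\subset D_N$ is closed and pluripolar
and all $f(a,\cdot)$ are holomorphic off $M_a$. It contains q.e.~point of $A'\cap U$. We claim that
for q.e.~$a\in C$,
\begin{equation}\label{EqMatch}
F_b(a)=f(a,b)\quad\text{for all }b\in B\setminus M_a.
\end{equation}
Fix $f$ and put $B^{(n)}:=\{b\in B:|F_b|\leq n\}$. Let $b_\nu\to b$ in $B^{(n)}$. For
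q.e.~$a\in C$ the points $b$ and $b_\nu$ lie outside $M_a$, and
$$
F_{b_\nu}(a)=f(a,b_\nu)\too f(a,b)=F_b(a).
$$
By Montel's theorem and the identity principle, $F_{b_\nu}\to F_b$ on $U$. Hence, for every
$a\in C$, both sides of \eqref{EqMatch} are continuous in $b\in B^{(n)}\setminus M_a$. For
q.e.~$a$ they are defined and equal on a fixed countable dense subset of $B^{(n)}$. Taking the
union of the exceptional sets over $n$ and $f$ proves the claim. We delete this union from $C$.

For each $a\in C$, some polydisc from a countable base of $D_N$ meets $B$ and misses $M_a$. So
there are a polydisc $G$ meeting $B$ and a locally pluriregular $C'\subset C$ such that
$M_a\cap G=\varnothing$ for all $a\in C'$. By \eqref{EqMatch}, the functions $f(a,\cdot)$ and $F_b$
form a separately holomorphic function on $(C'\times G)\cup(U\times(B\cap G))$. Let $F$ be its
extension given by Theorem \ref{ThmClassical}. Let $V=U'\times G'$ be a product of polydiscs which
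meets $C'\times(B\cap G)$ and is relatively compact in the hull of this cross. It does not depend
on $f$.

For $a\in C\cap U'$, \eqref{EqMatch} gives $F(a,\cdot)=f(a,\cdot)$ on the non-pluripolar set
$(B\cap G')\setminus M_a$, hence on $G'\setminus M_a$. Thus $F=f$ q.e.~on $A\cap V$.

\medskip

Step 2. Moving a product set towards a branch.

Let $V=V_1\ttimes V_N$, where each $V_j\subset D_j$ is a non-empty pseudoconvex open set all of
whose components meet $A_j$. We call $V$ \textit{good} if there is a small set $S\subset V$ such
that each $f\in\CF$ agrees q.e.~on $A\cap V$ with some $F\in\CO(V\setminus S)$.

Let $V$ be good, $\alpha\in T$, $I:=I(\alpha)$, $J:=J(\alpha)$, and $0<\theta<1$. We claim that the
product $V'$ of the sets
$$
V_j':=\begin{cases}
\{z\in D_j:h^\ast_{V_j,D_j}(z)<\theta\},& j\in I,\\
\{z\in V_j:h^\ast_{A_j\cap V_j,V_j}(z)<1-\theta\},& j\in J,
\end{cases}
$$
is good. These sets are pseudoconvex. Their components meet $A_j$, by Remark
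\ref{RemBasic}(\ref{Ra}) applied to $(V_j,D_j)$ or to the components of $V_j$.

For q.e.~$b\in A_J\cap V_J$, the fibers $S_{\alpha,b}$ and $M_{\alpha,b}$ are small, each
$f(\cdot,b)$ is holomorphic off $M_{\alpha,b}$, and $F(\cdot,b)=f(\cdot,b)$ q.e.~on $A_I\cap V_I$.
Let $B_2$ be the set of these $b$. For $b\in B_2$ the two functions agree on
$V_I\setminus(S_{\alpha,b}\cup M_{\alpha,b})$. Together they define a holomorphic function on $D_I$
off the small set
$$
P_b:=M_{\alpha,b}\setminus(V_I\setminus S_{\alpha,b}).
$$
Let $B_1$ be the set of points of $V_I$ over which the fiber of $S$ is small. It contains
q.e.~point of $V_I$.

We apply Theorem \ref{ThmJP} to the functions $F$ and the set $S\cap(B_1\times B_2)$, with
$G_1=D_I$ and with $G_2$ running through the components of $V_J$. We obtain extensions
$\widehat F$, holomorphic off a small set $\widehat S$ in
$$
\HW=\{(z,w)\in D_I\times V_J:h^\ast_{V_I,D_I}(z)+h^\ast_{A_J\cap V_J,V_J}(w)<1\}.
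$$
For q.e.~$b\in B_2$ the identity principle gives $\widehat F(\cdot,b)=f(\cdot,b)$ on
$D_I\setminus(\widehat S_{\alpha,b}\cup M_{\alpha,b})$. So $\widehat F=f$ q.e.~on $A\cap\HW$.
Finally, $V'\subset\HW$ by the product property, which is a case of \eqref{EqBox}. This proves the
claim.

\medskip

Step 3. There is a small set $S\subset\HX_T$ such that each $f\in\CF$ agrees q.e.~on $A$ with some
$\widehat f\in\CO(\HX_T\setminus S)$.

Suppose first that $A_j\subset\subset D_j$ for all $j$. Write $T=\{\alpha^1,\dots,\alpha^m\}$. In
Step 2 we always have $V_j'\supset A_j\cap V_j$. If $\theta$ is close to $1$, then $V_j'\supset A_j$
for $j\in I$. Starting from Step 1 and using each $\alpha^i$ once, we therefore reach a good set
containing $A=\Delta(0)$.

Next, let $p\in[0,1)^N$. In the notation of Step 2,
\begin{equation}\label{EqMove}
V\supset\Delta(p)\quad\Longrightarrow\quad V'\supset\Delta((1-\theta)p+\theta\alpha).
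\end{equation}
Indeed, for $j\in I$ formula \eqref{EqBox} gives
$h^\ast_{V_j,D_j}\leq\max\{0,(h_j-p_j)/(1-p_j)\}$. For $j\in J$ we have $V_j'\supset A_j$, and if
$p_j>0$, then $h^\ast_{A_j,V_j}\leq h_j/p_j$ on $\Delta_j(p_j)$.

Let $\lambda_0,\dots,\lambda_m>0$ have sum $1$, and let
$p:=\lambda_1\alpha^1+\dots+\lambda_m\alpha^m$. Starting from $\Delta(0)$, apply \eqref{EqMove} for
$i=1,\dots,m$ with $\alpha=\alpha^i$ and $\theta=\lambda_i/(\lambda_0+\dots+\lambda_i)$. We reach a
good set containing the open box $\Delta(p)$. So each $f$ agrees q.e.~on $A$ with some
$F_p\in\CO(\Delta(p)\setminus S_p)$, where $S_p$ is small.

By \eqref{EqHull} these boxes cover $\HX_T$. Two functions $F_p$, $F_q$ agree on
$\Delta(p\wedge q)\setminus(S_p\cup S_q)$, since every component of $\Delta(p\wedge q)$ meets $A$.
Hence they define $\widehat f$ on $\bigcup_p(\Delta(p)\setminus S_p)$. The complement $S$ of this
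set in $\HX_T$ is closed and $S\cap\Delta(p)\subset S_p$, so $S$ is small.

In general, exhaust $D_j$ by an increasing sequence of relatively compact open sets
$\Omega_j^\nu$ meeting $A_j$, and put $A_j^\nu:=A_j\cap\Omega_j^\nu$. The functions
$h^\ast_{A_j^\nu,D_j}\geq h_j$ decrease to a plurisubharmonic function which vanishes on $A_j$,
hence to $h_j$. So the corresponding hulls, which are connected, increase to $\HX_T$. The extensions
to them can be glued as above.

\medskip

Step 4. The fibers of the singular set.

Delete from $S$ every point having a neighborhood to which all $\widehat f$, $f\in\CF$, extend
holomorphically. We obtain a small set $S(\CF)$, the smallest closed set off which all these
functions extend. From now on $S=S(\CF)$.

Fix $\alpha\in T$ and put $I:=I(\alpha)$, $J:=J(\alpha)$. For q.e.~$b\in A_J$, the fibers
$S_{\alpha,b}$ and $M_{\alpha,b}$ are small, each $f(\cdot,b)$ is holomorphic off $M_{\alpha,b}$,
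and, by the identity principle,
\begin{equation}\label{EqSlices}
\widehat f(\cdot,b)=f(\cdot,b)\quad\text{on }D_I\setminus(S_{\alpha,b}\cup M_{\alpha,b}).
\end{equation}
Let $B$ be the set of these $b$. For each polydisc $U$ from a countable base of $D_I$ let
$B_U:=\{b\in B:M_{\alpha,b}\cap U=\varnothing\}$. After deleting a pluripolar set from $B$, we may
assume that each $B_U$ is empty or locally pluriregular. We claim that
$S_{\alpha,b}\subset M_{\alpha,b}$ for all $b\in B$.

Let $z\in D_I\setminus M_{\alpha,b}$. Choose $U\ni z$ with $b\in B_U$, a point
$z_0\in U\setminus S_{\alpha,b}$, and a product of polydiscs
$U_0\times G_0\subset\HX_T\setminus S$ around $(z_0,b)$ with $U_0\subset U$. By \eqref{EqSlices},
the functions $\widehat f$ and $f$ form a separately holomorphic function on
$$
(U_0\times G_0)\cup(U\times(B_U\cap G_0)).
$$
The hull of this cross and $\HX_T$ both contain $U\times\{b\}$. Let $\Omega$ be the component of
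their intersection containing this set. The extension given by Theorem \ref{ThmClassical} equals
$\widehat f$ near $(z_0,b)$, hence on $\Omega\setminus S$. So all $\widehat f$ extend to $\Omega$,
and $(z,b)\notin S$.

\medskip

Step 5. The family of all functions.

Steps 1--4 apply to each single function $f$ as in (b). They give a function $\widehat f$ and its
singular set $S(\{f\})$. Both are determined by the condition that $\widehat f=f$ q.e.~on $A$,
because $\HX_T$ is connected. Let $\widehat M$ be the closure in $\HX_T$ of $\bigcup_fS(\{f\})$.

There is a countable family $\CF$ such that $\bigcup_{f\in\CF}S(\{f\})$ is dense in $\widehat M$.
Then $\widehat M=S(\CF)$. So $\widehat M$ is small, and (a) holds by Step 4. Assertion (b) follows
from (a) and \eqref{EqSlices} for the family $\{f\}$. For (c) it remains to recall that a closed
thin set, no point of which is removable for all functions of a given family, is analytic
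(\cite{JarPfl2000}, \S\,3.4). \qed

\end{document}
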